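\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}[1]{\textnormal{\textsc{#1}}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.}}

\title{Distributed Minimum Degree Spanning Trees from Maximal Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{minimum degree spanning tree} problem asks for a spanning tree whose
maximum degree is as small as possible. Let $d$ be this optimum in an $n$-node
network of diameter $D$. Dinitz, Halld\'orsson and Newport gave
broadcast-CONGEST algorithms that achieve degree $O(d\log n)$ in
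$O((D+\sqrt n)\log^2 n)$ rounds, and degree $O(d+\log n)$ in
$O((D+\sqrt n)\log^4 n)$ rounds. We give short, self-contained proofs of both
results. They rest on one subroutine, which extends a forest to a maximal one
subject to degree budgets. Outside this subroutine, the algorithms are
deterministic and the analysis is elementary counting.
\end{abstract}

\section{Introduction \& Related Work}

We give simpler proofs of the two theorems of Dinitz, Halld\'orsson and
Newport~\cite{DHN} on the \emph{minimum degree spanning tree} (MDST) problem.
Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ nodes and diameter $D$,
and $d$ is the least maximum degree of a spanning tree of $G$. We obtain the
same degree and round bounds as~\cite{DHN}, in the same model. Our degree
bounds hold in every execution, and only the running time is subject to chance.

\mypar{Model}
We work in broadcast-CONGEST. Nodes have distinct $O(\log n)$-bit IDs and
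private randomness, and do not know $d$. In each synchronous round, a node may
send one $O(\log n)$-bit message, which all its neighbors receive. An edge set
is stored by having each node know which of its own edges belong to it.
\emph{With high probability} (w.h.p.) means with probability at least
$1-n^{-c}$, for any desired constant $c$.

\mypar{Background}
F\"urer and Raghavachari~\cite{FR92,FR94} showed that sequential local search
achieves degree $O(d+\log n)$, and that a refinement achieves $d+1$. Duan, He
and Zhang~\cite{DHZ} obtained $(1+\varepsilon)d+O(\varepsilon^{-2}\log n)$ in
near-linear time. Recent work of Bhattacharya et al.~\cite{BFW,BFSW} speeds up
the $d+1$ guarantee and reaches $\lceil(1+\varepsilon)d\rceil+1$ in near-linear
time.

The first distributed algorithms with $\tilde O(D+\sqrt n)$ rounds are those
of~\cite{DHN}. A later version with Izumi~\cite{DHIN} adds a deterministic
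algorithm and a lower bound, which we do not revisit. Chang and Guan~\cite{CG}
adapt the $O(d\log n)$ algorithm to radio networks.

\mypar{Result \#1: Logarithmic Approximation}
Our subroutine \alg{Grow} gives each node a budget of new edges, and adds edges
to a forest until no more fit. We show that $O(\log n)$ iterations of random
proposals suffice for this. Calling \alg{Grow} $O(\log n)$ times with budgets
$O(d)$ then yields a spanning tree. This replaces the two matching procedures
that~\cite{DHN} derives from the algorithms of Israeli and Itai~\cite{II} and
Luby~\cite{Luby}.

We use no result from those two papers, but borrow from that line of work the
random proposals and the device of directing edges toward larger degree.
Merging components by coin flips is standard in parallel connectivity, and is
applied to MDST in~\cite{CG}.

\mypar{Result \#2: Refined Approximation}
The main simplification concerns degree $O(d+\log n)$. To perform many edge
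swaps at once, the proof in~\cite{DHN} decomposes a tree into branches and
bundles and sets up a constrained matching problem. It shows by edge coloring
that a large solution exists, computes a fractional one as a flow, rounds it
randomly, and prunes the result to avoid cycles. This is repeated over a
sequence of epochs, starting from the tree of the first algorithm.

We need none of these steps. We remove some edges at high-degree nodes, call
\alg{Grow} on the low-degree nodes, and put back those removed edges that are
still needed. No cycle can arise. The edges put back are bridges of one common
graph, which bounds their number. Moreover, by starting from the empty forest
and counting missing edges as the most expensive ones, we need neither an
initial tree nor epochs.

We retain from~\cite{DHN} the doubling of a guess for $d$, the grouping of
degrees into levels, and the rule of improving the heaviest level under an
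exponential potential. Such potentials go back to~\cite{FR92}. Growing a
degree-bounded forest from the empty one is also the strategy
of~\cite{BFSW}, and our exhausted nodes play a role like that of the marked
vertices of~\cite{DHZ}.

\section{Logarithmic Approximation}

This section proves the first theorem of~\cite{DHN}, using an algorithm that we
call \alg{GrowMDST}.

\begin{theorem}\label{thm:log}
In broadcast-CONGEST, \alg{GrowMDST} returns a spanning tree of maximum degree
$O(d\log n)$. It takes $O((D+\sqrt n)\log^2 n)$ rounds w.h.p.
\end{theorem}

Section~\ref{sec:prelim} specifies \alg{Grow}, and Section~\ref{sec:alg}
derives the theorem from it. Sections~\ref{sec:prim} and~\ref{sec:grow}
implement the subroutine.

\subsection{Forest Preliminaries}\label{sec:prelim}

We view every edge set as a graph on all of $V$. The \emph{deficit} of a forest
$F$ is $x(F)=n-1-|F|$, so $F$ has $x(F)+1$ components. An edge \emph{touches}
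$Y\subseteq V$ if it has an endpoint in $Y$, and otherwise \emph{avoids} $Y$.
The optimum enters our proofs only through the following form of the lower
bound of F\"urer and Raghavachari.

\begin{lemma}\label{lem:witness}
If $H\subseteq E$ contains every edge that avoids $Y$, then $H$ has at most
$d|Y|+1$ components.
\end{lemma}
\begin{proof}
At most $d|Y|$ edges of an optimal tree touch $Y$, and adding them makes $H$
connected.
\end{proof}

\begin{definition}\label{def:grow}
Let $F$ be a forest, let $A\subseteq E$, and give each node $v$ a \emph{budget}
$b(v)\in\{0,1,\dots,\infty\}$. An edge is \emph{live} if it lies in $A$, joins
two components of $F$, and has positive budget at both endpoints. The operation
$\alg{Grow}(F,A,b)$ repeatedly adds a live edge to $F$ and decrements the
budgets of its endpoints, until no live edge remains.
\end{definition}

The edges may be chosen in any way. Lemma~\ref{lem:grow} below carries out
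\alg{Grow} in $O((D+\sqrt n)\log n)$ rounds w.h.p. Global counts, such as
$|F|$, take $O(D)$ rounds.

\subsection{The \alg{GrowMDST} Algorithm}\label{sec:alg}

\begin{algorithm}[H]
\caption{\alg{GrowMDST}}
\begin{algorithmic}[1]
\STATE $F:=\emptyset$, $z:=1$
\WHILE{$x(F)>0$}
  \STATE Set all budgets $b(v):=z$ and run $\alg{Grow}(F,E,b)$; let $m$ be the
         number of edges added
  \STATE \textbf{if} $m<x(F)$ \textbf{then} $z:=2z$
\ENDWHILE
\RETURN $F$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
After a call to \alg{Grow}, let $Y$ be the set of nodes with budget zero, so
that $|Y|\le 2m/z$. No edge avoiding $Y$ joins two components of $F$. Applying
Lemma~\ref{lem:witness} to $F$ together with these edges gives
$x(F)\le 2dm/z$.

Hence $z$ is doubled only when $z<2d$. It therefore stays below $4d$ and is
doubled $O(\log n)$ times. Every other iteration ends with $x(F)\le m$, and so
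has at least halved the deficit. Thus there are $O(\log n)$ iterations, each
raising every degree by less than $4d$. Lemma~\ref{lem:grow} and a union bound
give the running time.
\end{proof}

\subsection{Component Primitives}\label{sec:prim}

We use standard facts about BFS trees~\cite{Peleg}. In $O(D)$ rounds the nodes
build a BFS tree of $G$ and learn its depth and $n$. By pipelining, $O(D+k)$
rounds on this tree suffice to tell all nodes $k$ messages, or $k$ global sums
or maxima, of $O(\log n)$ bits each. In these procedures a node either writes
to its parent or sends the same message to all its children, so broadcasts
suffice.

A forest \emph{has leaders} if each component has a designated node whose ID is
known throughout the component. The next lemma is the usual split into small
and large components~\cite{KP}, which~\cite{DHN} also uses.

\begin{lemma}\label{lem:max}
Suppose that $F$ has leaders and each node holds an $O(\log n)$-bit value. In
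$O(D+\sqrt n)$ rounds, every node can learn the maximum value in its component.
\end{lemma}
\begin{proof}
Each leader floods its tree of $F$ and collects the maximum by an echo from the
leaves. If the echo is complete within $2\lceil\sqrt n\rceil$ rounds, the
leader sends the answer down its tree. The components with no answer after
$3\lceil\sqrt n\rceil$ rounds have more than $\sqrt n$ nodes, so there are at
most $\sqrt n$ of them. Announce their leaders over the BFS tree, and compute
one global maximum for each.
\end{proof}

\subsection{The \alg{Grow} Subroutine}\label{sec:grow}

\begin{algorithm}[H]
\caption{$\alg{Grow}(F,A,b)$}
\begin{algorithmic}[1]
\WHILE{there is a live edge}
  \STATE Each component becomes a \emph{sender} or a \emph{receiver} by a fair
         coin flip
  \STATE Each sender gives its live edges independent uniform priorities in
         $\{1,\dots,n^4\}$, and proposes an edge of highest priority (if any)
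         to its outside endpoint
  \STATE Each node $v$ of a receiver accepts $b(v)$ of its proposals, or all of
         them if there are fewer
  \STATE Add the accepted edges to $F$ and update the budgets
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:grow}
This procedure meets Definition~\ref{def:grow}, and runs in broadcast-CONGEST
in $O((D+\sqrt n)\log n)$ rounds w.h.p.
\end{lemma}
\begin{proof}
Every accepted edge joins a sender to a receiver, and each sender gets at most
one. So no cycle forms and no budget is exceeded.

\emph{Implementation.}
Suppose first that $F$ has leaders. Lemma~\ref{lem:max} spreads each leader's
coin. Nodes then broadcast their leader, coin and budget, which identifies the
live edges. Each priority is drawn by the endpoint inside the sender, and
Lemma~\ref{lem:max} selects the proposal, with ties broken by IDs. The
proposing node broadcasts the ID of the other endpoint. A node accepts the
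proposers with the smallest IDs and broadcasts the largest ID it accepted. Each
accepted sender adopts its receiver's leader, again by Lemma~\ref{lem:max}.
Including the global test for a live edge, an iteration takes $O(D+\sqrt n)$
rounds.

If $F$ does not have leaders, first grow the empty forest with allowed set $F$
and infinite budgets. This rebuilds $F$ with leaders.

\emph{Number of iterations.}
Let $\delta(C)$ be the number of live edges leaving a component $C$, and put
$\Psi=\sum_C\sqrt{\delta(C)}$. We show that an iteration reduces $\Psi$ by a
constant factor in expectation. Direct each live edge $e$ away from the
component with the smaller $\delta$, breaking ties arbitrarily. Call that
component the \emph{source} of $e$, write $\delta_e$ for its $\delta$-value,
and call the endpoint outside it the \emph{target} of $e$. Sharing each
$\sqrt{\delta(C)}$ equally among the live edges leaving $C$ shows that
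\begin{equation}\label{eq:psi}
  \Psi\le 2\sum_{e\text{ live}}\delta_e^{-1/2}.
\end{equation}

Say that $e$ is \emph{blocked} if the budget of its target drops to zero in
this iteration, and \emph{taken} if its source proposes it and it is accepted.
Let $\Psi'$ be the value of $\Psi$ after the iteration. No edge ever becomes
live, and we claim that
\[
  \Psi-\Psi'\ge\frac12\sum_{e\text{ blocked}}\delta_e^{-1/2}
  \qquad\text{and}\qquad
  \Psi-\Psi'\ge\frac12\sum_{e\text{ taken}}\delta_e^{1/2}.
\]
For the first bound, a component that is the source of $k\ge1$ blocked edges
loses these live edges, and $\sqrt{\delta-k}\le\sqrt\delta-k/(2\sqrt\delta)$.
Merging components then only helps, since the square root is subadditive. For
the second, merge the accepted senders into their receivers one at a time,
adding up the old $\delta$-values. A taken edge $e$ adds $\delta_e$ to a total
$t\ge\delta_e$, and $\sqrt{t+\delta_e}\le\sqrt t+\frac12\sqrt{\delta_e}$. The
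other merges again only help. Averaging the two bounds gives
\begin{equation}\label{eq:drop}
  \Psi-\Psi'\ge\frac14\sum_{e\text{ live}}\delta_e^{-1/2}Z_e,
  \qquad
  Z_e=\mathbf 1[e\text{ blocked}]+\delta_e\,\mathbf 1[e\text{ taken}].
\end{equation}

Fix $e$, with target $v$. With probability $1/4$, its source is a sender and
$v$ lies in a receiver. Condition on any such outcome of the coins, and on the
proposals of all other senders. If at least $b(v)$ of these go to $v$, then $e$
is blocked. Otherwise $e$ is taken whenever its source proposes it. This has
probability at least $1/(2\delta_e)$, because the source's priorities are
distinct with probability at least $1/2$, and its proposal is then uniform. In
both cases $Z_e$ has conditional expectation at least $1/2$. Hence
$\mathbb E[Z_e]\ge1/8$, and \eqref{eq:psi} and~\eqref{eq:drop} give
$\mathbb E[\Psi']\le\frac{63}{64}\Psi$.

Initially $\Psi\le n^2$, and $\Psi\ge1$ as long as a live edge exists. By
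Markov's inequality, the loop runs for more than $t$ iterations with
probability at most $n^2(63/64)^t$.
\end{proof}

\section{Improved Approximation}

We now obtain degree $O(d+\log n)$ from the same subroutine. Let
$L=\lceil\log_2 n\rceil+3$.

\mypar{Overview}
We keep a forest of maximum degree at most $2Lz$, where the integer $z$ will
stay $O(1+d/L)$. Degrees are grouped into levels of width $z$, and an edge
costs its endpoint four times as much at each level as at the one below.
Missing edges are priced at the top level. We lower the total cost by adding
edges between low-degree nodes, each of which either supplies a missing edge or
replaces an edge at a high-degree node. Only the top $O(z)$ edges of such a
node are sure to be expensive. So it offers its edges for replacement $z$ at a
time, and stops once it has lost $z$.

\subsection{Parallel Exchanges}

The procedure \alg{Exchange} takes a forest $F$ of maximum degree at most $2Lz$
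and sets $X\subseteq W\subseteq V$. Nodes in $X$ try to lose edges, and only
nodes outside $W$ may gain new ones. An edge is \emph{lost} when it is removed
in line~\ref{ln:remove} and not put back in line~\ref{ln:back}.

\begin{algorithm}[H]
\caption{$\alg{Exchange}(F,X,W,z)$}
\begin{algorithmic}[1]
\STATE Set $b(v):=0$ for $v\in W$, and $b(v):=z$ for $v\notin W$
\STATE Each $v\in X$ splits its edges in $F$ into $2L$ batches of size at most
       $z$ (some may be empty)
\FOR{$i:=1$ \TO $2L$}
  \STATE Each $v\in X$ that has lost fewer than $z$ edges \emph{offers} the
         edges of its $i$th batch still in $F$
  \STATE Remove the set $S$ of offered edges from $F$ \label{ln:remove}
  \STATE $\alg{Grow}(F,E,b)$ \label{ln:new}
         \COMMENT{the budgets $b$ are never refilled}
  \STATE $\alg{Grow}(F,S,\infty)$ \label{ln:back}
         \COMMENT{put back what is still needed; $b$ is unchanged}
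\ENDFOR
\end{algorithmic}
\end{algorithm}

\mypar{Implementation}
A node forms its batches in order of neighbor ID, so it can announce an offer
by broadcasting the two ends of an interval. All other communication is in the
$4L$ calls to \alg{Grow}.

\mypar{Analysis}
Write $F$ for the input and $F'$ for the output. Let $M$ be the set of edges
added in line~\ref{ln:new}, and $R$ the set of lost edges. Edges of $M$ avoid
$W$, while offered edges touch $X\subseteq W$. Hence $M=F'\setminus F$ and
$R=F\setminus F'$. Line~\ref{ln:back} reconnects the endpoints of every edge
of $S$, so no iteration increases the deficit. Thus
\begin{equation}\label{eq:balance}
  |M|-|R|=x(F)-x(F')\ge0.
\end{equation}

Let $a(X)$ be $x(F)$ plus the number of edges of $F$ that touch $X$. This
counts the edges that we would like to supply or replace. The next lemma says
that $M$ is large whenever $a(X)$ is well above $d|W|$.

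\begin{lemma}\label{lem:exchange}
$a(X)\le d|W|+(1+4L+2d/z)\,|M|$.
\end{lemma}
\begin{proof}
An edge of $F$ touching $X$ is either lost, or never offered, or \emph{stuck},
meaning that it was offered and belongs to $F'$. Let $u$ and $s$ count the last
two kinds. By~\eqref{eq:balance},
\[
  a(X)=x(F)+|R|+u+s=|M|+u+\bigl(x(F')+s\bigr).
\]
An edge counted by $u$ has an endpoint that lost at least $z$ edges. There are
at most $2|R|/z$ such nodes, each of degree at most $2Lz$. So
$u\le4L|R|\le4L|M|$.

It remains to bound $x(F')+s$. At the end of iteration $i$, let $Y_i$ be the
set of nodes with $b(v)=0$, and let $H_i$ consist of the current forest and all
edges avoiding $Y_i$. Then $H_{i+1}\subseteq H_i$, because
$Y_{i+1}\supseteq Y_i$ and the new edges of iteration $i+1$ avoid $Y_i$.

After line~\ref{ln:new} of iteration $i$, every edge avoiding $Y_i$ has both
endpoints in one component of the forest. Line~\ref{ln:back} joins these
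components without forming a cycle. So $H_i$ has the same components as the
resulting forest, and every edge put back is a bridge of $H_i$. A bridge
remains a bridge in any subgraph containing it, so all stuck edges are bridges
of $H_{2L}$.

Deleting the stuck edges from $H_{2L}$ therefore leaves $x(F')+s+1$ components.
All edges avoiding $Y_{2L}$ remain, since stuck edges touch
$X\subseteq Y_{2L}$. Each node of $Y_{2L}\setminus W$ has $z$ edges in $M$, so
Lemma~\ref{lem:witness} gives
\[
  x(F')+s\le d|Y_{2L}|\le d|W|+2d|M|/z. \qedhere
\]
\end{proof}

\subsection{Repeated Exchanges}

For $0\le k\le2L$, let $X_k=\{v:\deg_F(v)\ge kz\}$ and $a_k=a(X_k)$. A
\emph{phase} is one iteration of the following loop, and $X_k$ and $a_k$ always
refer to the start of the phase.

\begin{algorithm}[H]
\caption{\alg{ExchangeMDST}}
\begin{algorithmic}[1]
\STATE $F:=\emptyset$, $z:=1$
\WHILE{$x(F)>0$}
  \STATE Let $j$ be the least index in $\{0,\dots,2L\}$ that maximizes $4^ja_j$
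  \STATE $\alg{Exchange}(F,X_j,X_{j-3},z)$; let $M$ be the set of new edges
  \STATE \textbf{if} $|M|<a_j/(10L)$ \textbf{then} $z:=2z$
\ENDWHILE
\RETURN $F$
\end{algorithmic}
\end{algorithm}

Write $\mu=4^ja_j$. We first check that the call to \alg{Exchange} is well
defined.

\begin{observation}\label{obs:valid}
In every phase, $\mu\ge4^{2L}$ and $j\ge L+3$. The maximum degree of $F$ is
always at most $2Lz$.
\end{observation}
\begin{proof}
Since $a_{2L}\ge x(F)\ge1$, we have $\mu\ge4^{2L}$. Since $a_j<n\le4^{L-3}$,
this forces $j\ge L+3$. A node that gains new edges lies outside $X_{j-3}$ and
gains at most $z$, so its degree stays below $(j-2)z\le2Lz$.
\end{proof}

Summing degrees over $X_k$ gives $kz|X_k|\le2a_k$. By the choice of $j$, it
follows that
\begin{equation}\label{eq:levels}
  z|X_k|\le\frac{2\mu}{4^kL}\qquad\text{for }L\le k\le2L.
\end{equation}

\begin{lemma}\label{lem:z}
Throughout the algorithm, $z\le\max(1,\,512d/L)$.
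\end{lemma}
\begin{proof}
It suffices to show that $z$ is not doubled when $Lz\ge256d$. In that case,
\eqref{eq:levels} gives $d|X_{j-3}|\le128d\,a_j/(Lz)\le a_j/2$. Also
$1+4L+2d/z\le1+4L+L/128\le5L$. Lemma~\ref{lem:exchange} now gives
$a_j\le a_j/2+5L|M|$, that is, $|M|\ge a_j/(10L)$.
\end{proof}

To bound the number of phases, we use the total cost described in the overview:
\[
  \Phi=4^{2L}x(F)+\sum_{v\in V}\ \sum_{i=1}^{\deg_F(v)}4^{\lceil i/z\rceil}.
\]

\begin{lemma}\label{lem:potential}
At the start of a phase, $\Phi\le10\mu$. The call to \alg{Exchange} lowers
$\Phi$ by at least $4^j|M|/8$.
\end{lemma}
\begin{proof}
The deficit contributes at most $4^{2L}a_{2L}\le\mu$. The double sum has fewer
than $2n$ terms, so those with $i\le Lz$ contribute at most
$2n\cdot4^L\le4^{2L}\le\mu$. For each $k=L,\dots,2L-1$, the terms with
$kz<i\le(k+1)z$ contribute at most $z|X_k|4^{k+1}\le8\mu/L$,
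by~\eqref{eq:levels}. The total is at most $10\mu$.

For the second claim, charge each lost edge to a node that offered it in the
iteration in which it was lost. A node is charged fewer than $2z$ times,
because it had lost fewer than $z$ edges before its last offer. A charged node
starts with degree at least $jz$ and gains no new edges. So each charge
accounts for a separate vanished term with $i>(j-2)z$, worth at least
$4^{j-1}$. By~\eqref{eq:balance}, the deficit falls by $|M|-|R|\ge0$, and each
unit of it is also worth at least $4^{j-1}$. Together these savings are at
least $4^{j-1}|M|$.

On the other side, at most $2|M|$ new terms appear. They belong to nodes of
final degree below $(j-2)z$, so each is at most $4^{j-2}$. The net decrease is
at least $(4^{j-1}-2\cdot4^{j-2})|M|=4^j|M|/8$.
\end{proof}

The second theorem of~\cite{DHN} follows.

\begin{theorem}\label{thm:main}
In broadcast-CONGEST, \alg{ExchangeMDST} returns a spanning tree of maximum
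degree $O(d+\log n)$. It takes $O((D+\sqrt n)\log^4 n)$ rounds w.h.p.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:valid} and Lemma~\ref{lem:z}, every degree is at most
$2Lz\le\max(2L,1024d)$, and $z$ is doubled in only $O(\log n)$ phases.

No phase increases $\Phi$, by Lemma~\ref{lem:potential} and because doubling
$z$ increases no term. A phase that does not double $z$ has $|M|\ge a_j/(10L)$,
and so lowers $\Phi$ by at least $\mu/(80L)\ge\Phi/(800L)$. Initially
$\Phi=4^{2L}(n-1)=O(n^5)$, and $\Phi\ge1$ while $x(F)>0$. Hence the algorithm
reaches a spanning tree within $O(\log^2 n)$ phases.

A phase uses $O(\log n)$ global counts, for $x(F)$, $|M|$ and the $a_k$, and
$O(\log n)$ calls to \alg{Grow}. Lemma~\ref{lem:grow} and a union bound over
the $O(\log^3 n)$ calls give the running time.
\end{proof}

\end{document}
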